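\documentclass[12pt]{iopart}
\usepackage{amssymb}

\begin{document}

\title{Scalar-tensor theories and the thrust of closed resonant cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that scalar-tensor gravity gives an asymmetric microwave cavity a thrust proportional to its quality factor $Q$. We show that this force is cancelled exactly, and we determine the thrust that remains. In the weak-field approximation it is zero for a standing mode of a cavity of any shape. For a conical cavity with lossy walls and input power $P$ it is at most of order $P/(cQ)$. Both results follow from a sharp refinement of the photon-rocket limit $P/c$. We also find, to within 15\%, the largest scalar thrust obtainable from a given stored energy at a given frequency.
\end{abstract}

\maketitle

\section{Introduction}

Forces on closed, tapered microwave cavities were reported in \cite{yang,white}, far above the thrust $P/c$ of a photon rocket fed with the same power $P$. Later measurements, designed to remove experimental artefacts, found no force above that level \cite{tajmar}. Minotti \cite{M13} argued that the scalar-tensor theory of Mbelek and Lachi\`{e}ze-Rey \cite{MLR} predicts an anomalous force. In his calculation the resonant mode generates a static scalar field, which pulls on the mass of the walls with a net force proportional to $P$ and to the quality factor $Q$. A revised theory with a smaller coupling was given in \cite{M17}. Related mechanisms have been proposed in General Relativity \cite{frasca} and with other scalar sources \cite{MM,pinheiro}.

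Conservation of momentum leads one to expect that an isolated device can be propelled only by the recoil of its radiation \cite{bonnor,peres}. For gravitational waves, Fell \cite{fell} has recently bounded the thrust per unit power in terms of the multipole content, and has shown that phased arrays approach $P/c$. Rodal \cite{rodal} has excluded a different propulsion claim in a conformal theory equivalent to General Relativity. These works do not identify what balances the force of \cite{M13}, nor do they say how much of $P/c$ a cavity can deliver through scalar waves.

We answer both questions, and the answer reverses the conclusion of \cite{M13,M17}.
\begin{enumerate}
\item The pull on the walls is cancelled exactly by a change in the radiation pressure.
\item The remaining thrust obeys the sharp inequality $c|\mathbf{F}|\leq 2\sqrt{P_{+}P_{-}}$, where $P_{\pm}$ are the powers radiated by the in-phase and quadrature parts of the scalar sources.
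\item In the approximation used in \cite{M13}, a standing mode gives no thrust, whatever the shape of the cavity. With wall losses, the thrust of the conical cavity is at most of order $P/(cQ)$.
\item A device storing an energy $U$ at angular frequency $\omega$, with dimensionless scalar-photon coupling $d$, has a scalar thrust of at most $Gd^{2}\omega^{2}U^{2}/(2c^{6})$. Two small cavities with a suitable phase lag reach 87\% of this value.
\end{enumerate}

We first bring the theory to a standard form and derive the force on a general device. The cavity fields are then described and used as sources. The limits of the analysis are given in the last section, and two facts about cavity modes are proved in the Appendix.

\section{Scalar-tensor theory}

We use the Einstein-frame action of any number of scalars $\varphi_{a}$ \cite{DEF}, with a direct coupling to the Maxwell field. In SI units and with signature $(1,-1,-1,-1)$,
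\begin{eqnarray}
S&=&\frac{c^{3}}{16\pi G}\int\sqrt{-g}\Big[-R+2\sum_{a}\eta_{a}\left(\nabla^{\nu}\varphi_{a}\nabla_{\nu}\varphi_{a}-m_{a}^{2}\varphi_{a}^{2}\right)\Big]d^{4}x \nonumber\\
&&-\frac{1}{c}\int\sqrt{-g}\,Z(\varphi)\Lambda\,d^{4}x+S_{mat}\left[\mathcal{A}^{2}(\varphi)g_{\mu\nu}\right], \label{action}
\end{eqnarray}
where
\[
\Lambda=\frac{F_{\mu\nu}F^{\mu\nu}}{4\mu_{0}}=\frac{B^{2}-E^{2}/c^{2}}{2\mu_{0}}.
\]
The term $S_{mat}$ includes the usual coupling of charges, and $Z(0)=\mathcal{A}(0)=1$. We allow signs $\eta_{a}=\pm1$ because the theory of \cite{M17} has a kinetic term of the wrong sign. The derivatives of $\mathcal{A}$ and $Z$ at $\varphi=0$ are denoted by $\alpha_{a}$ and $d_{a}$, and we write
\[
\alpha\cdot d=\sum_{a}\eta_{a}\alpha_{a}d_{a},\qquad d^{2}=\sum_{a}\eta_{a}d_{a}^{2}.
\]

The action of \cite{M13} contains a Brans-Dicke field $\phi$ with parameter $\omega_{BD}(\phi)$, and a second scalar $\psi$. Their couplings are $\lambda(\phi)$, a constant $\beta$, and two functions $\beta_{mat}$ and $\beta_{EM}$ that vanish at the vacuum values $\phi=1$, $\psi=\psi_{0}$. Multiply the metric by $\phi$ and set
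\[
d\varphi_{1}=|2\omega_{BD}+3|^{1/2}\frac{d\phi}{2\phi},\qquad \varphi_{2}=\frac{\psi-\psi_{0}}{2}.
\]
This gives (\ref{action}) with $\eta_{1}=\mathrm{sign}(2\omega_{BD}+3)$, $\eta_{2}=1$, $m_{a}=0$ and, for slowly moving matter,
\[
Z=\lambda+\phi\psi\beta_{EM},\qquad \mathcal{A}=\phi^{-1/2}e^{\beta(\psi-\psi_{0})/2}\left(1+\frac{\phi\psi\beta_{mat}}{2}\right).
\]
We have omitted the potential of $\psi$, as is done in the force calculations of \cite{M13,M17}. We have also omitted the term $\beta_{\phi}$ of \cite{M13}, which at linear order only changes the kinetic coefficients. With $\omega_{0}=\omega_{BD}(1)$ and all derivatives taken in the vacuum,
\begin{eqnarray}
\frac{\alpha\cdot d}{2}&=&\frac{(\psi_{0}\partial_{\phi}\beta_{mat}-1)(\lambda'+\psi_{0}\partial_{\phi}\beta_{EM})}{2\omega_{0}+3} \nonumber\\
&&+(\beta+\psi_{0}\partial_{\psi}\beta_{mat})\,\psi_{0}\partial_{\psi}\beta_{EM}. \label{ad}
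\end{eqnarray}

\section{Weak-field approximation}

We take the metric in (\ref{action}) to be flat, and return to tensor waves at the end of this section. Nothing is assumed yet about the size of the couplings. The scalars obey
\begin{equation}
\eta_{a}(\square+m_{a}^{2})\varphi_{a}=-\frac{4\pi G}{c^{4}}s_{a},\qquad s_{a}=T\frac{\partial\ln\mathcal{A}}{\partial\varphi_{a}}+\Lambda\frac{\partial Z}{\partial\varphi_{a}}, \label{wave}
\end{equation}
where $T$ is the trace of the energy-momentum tensor of matter. By (\ref{wave}), the energy-momentum tensor of the scalars has divergence $-\sum_{a}s_{a}\partial^{\nu}\varphi_{a}$. Since the total tensor is conserved, matter and electromagnetic field together satisfy $\partial_{\mu}T^{\mu\nu}=\sum_{a}s_{a}\partial^{\nu}\varphi_{a}$.

By a device we mean an isolated, bounded system from which neither matter nor electromagnetic radiation escapes. Its thrust, and the power it gives to the scalars, are the time averages
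\begin{equation}
\mathbf{F}=-\sum_{a}\int\langle s_{a}\nabla\varphi_{a}\rangle dV,\qquad P_{s}=-\sum_{a}\int\langle s_{a}\partial_{t}\varphi_{a}\rangle dV. \label{FP}
\end{equation}
In steady operation the electromagnetic momentum stays bounded, so all of $\mathbf{F}$ is transmitted to the material structure. Conservation of energy requires $P_{s}\leq P$.

In \cite{M13} the invariants $T$ and $F_{\mu\nu}F^{\mu\nu}$ were held fixed when the terms $\beta_{mat}$ and $\beta_{EM}$ were varied. This does not change (\ref{FP}). A term $K(\varphi)I$ in the Lagrangian, with $I$ held fixed, contributes a pressure $KI$ to the stress tensor. The Bianchi identity then imposes on the device the force density $I\nabla K-\nabla(KI)$ in place of $I\nabla K$, and the difference integrates to zero.

Let the sources be
\[
s_{a}=s_{a,0}(\mathbf{x})+\mathrm{Re}\sum_{\Omega>0}s_{a,\Omega}(\mathbf{x})e^{-i\Omega t},
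\]
with compactly supported amplitudes in $L^{3/2}$. The sum is either finite or a Fourier series with $\sum\Omega\|s_{a,\Omega}\|_{3/2}<\infty$. The integrals below then converge absolutely, by the Hardy-Littlewood-Sobolev inequality. With no incoming waves,
\[
\varphi_{a,\Omega}(\mathbf{x})=-\frac{\eta_{a}G}{c^{4}}\int s_{a,\Omega}(\mathbf{y})\,\mathcal{G}(|\mathbf{x}-\mathbf{y}|)\,d^{3}y,\qquad \mathcal{G}(r)=\frac{e^{iqr}}{r},
\]
where $q=(\Omega^{2}/c^{2}-m_{a}^{2})^{1/2}$. For $\Omega\leq cm_{a}$, $\mathcal{G}$ is the real Yukawa or Coulomb kernel. Each amplitude $s=s_{a,\Omega}$ contributes to $\mathbf{F}$ the term
\begin{equation}
\frac{\eta_{a}G}{2c^{4}}\,\mathrm{Re}\int\!\!\int s^{*}(\mathbf{x})s(\mathbf{y})\nabla_{\mathbf{x}}\mathcal{G}\,d^{3}x\,d^{3}y, \label{pair}
\end{equation}
or twice this for $\Omega=0$.

Under $\mathbf{x}\leftrightarrow\mathbf{y}$ the gradient is odd, while $\mathrm{Re}[s^{*}(\mathbf{x})s(\mathbf{y})]$ is even. The real part of $\mathcal{G}$ therefore drops out, and with it every static force. For the imaginary part we use
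\[
\frac{\sin q|\mathbf{x}-\mathbf{y}|}{|\mathbf{x}-\mathbf{y}|}=q\,\overline{e^{iq\mathbf{n}\cdot(\mathbf{x}-\mathbf{y})}},
\]
where the bar is the average over unit vectors $\mathbf{n}$. Treating $P_{s}$ in the same way, and writing $\widehat{s}(\mathbf{q})=\int s\,e^{-i\mathbf{q}\cdot\mathbf{x}}dV$, we obtain
\begin{eqnarray}
\mathbf{F}&=&-\frac{G}{2c^{4}}\sum_{a,\,\Omega>cm_{a}}\eta_{a}q^{2}\;\overline{\mathbf{n}\,|\widehat{s}_{a,\Omega}(q\mathbf{n})|^{2}}, \label{force}\\
P_{s}&=&\frac{G}{2c^{4}}\sum_{a,\,\Omega>cm_{a}}\eta_{a}\Omega q\;\overline{|\widehat{s}_{a,\Omega}(q\mathbf{n})|^{2}}. \label{power}
\end{eqnarray}

Now choose any constant phase $\vartheta$ for each pair $(a,\Omega)$, and write $e^{i\vartheta}s_{a,\Omega}=s^{+}+is^{-}$ with $s^{\pm}$ real. Let $P_{\pm}$ be the value of (\ref{power}) for the sources $s^{\pm}$ alone. One has
\[
|\widehat{s}|^{2}=|\widehat{s}^{+}|^{2}+|\widehat{s}^{-}|^{2}+2\,\mathrm{Im}\left[\widehat{s}^{+}(\widehat{s}^{-})^{*}\right].
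\]
Because $\widehat{s}^{\pm}(-\mathbf{q})=\widehat{s}^{\pm}(\mathbf{q})^{*}$, the first two terms are even in $\mathbf{n}$, which is Friedel's law of crystallography \cite{friedel}. The third term is odd. Hence $P_{s}=P_{+}+P_{-}$, and only the third term enters (\ref{force}). If all $\eta_{a}=1$, the relation $cq\leq\Omega$ and the Cauchy-Schwarz inequality give
\begin{equation}
c|\mathbf{F}|\leq2\sqrt{P_{+}P_{-}}\leq P_{s}. \label{main}
\end{equation}
We show in section 5 that the first inequality cannot be improved.

{\it If each amplitude $s_{a,\Omega}$ has a spatially constant phase, the thrust is zero, for any masses and any signs $\eta_{a}$.} Indeed, one can then choose $s^{-}=0$. The torque vanishes too. It is given by (\ref{pair}) with $\mathbf{x}\times\nabla_{\mathbf{x}}\mathcal{G}$ in place of $\nabla_{\mathbf{x}}\mathcal{G}$, and this kernel is also odd under the exchange.

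To first order in $G$, tensor waves are emitted with an angular distribution proportional to $\Pi_{ij,lm}(\mathbf{n})\widehat{T}^{ij*}\widehat{T}^{lm}$, where $\Pi$ is the transverse traceless projector (\cite{weinberg}, section 10.4). Since $\Pi$ is real and even in $\mathbf{n}$, the argument leading to (\ref{main}) applies to them unchanged. In particular, there is no thrust of order $G$ when $T$, $\Lambda$ and $T^{ij}$ are even functions of time. This is the case for a lossless cavity oscillating in a standing mode, and it excludes the thrust found in \cite{frasca}.

\section{Normal modes in a closed cavity}

From here on we follow \cite{M13} in taking massless scalars, functions $Z$ and $\mathcal{A}$ linear in $\varphi$, and rigid walls of static density $\rho$. Then
\begin{equation}
s_{a}=\alpha_{a}\rho c^{2}+d_{a}\Lambda. \label{linear}
\end{equation}
We write a field of frequency $\omega=kc$ as
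\[
\mathbf{E}/c=\mathrm{Re}\left(i\mathbf{e}\,e^{-i\omega t}\right),\qquad \mathbf{B}=\mathrm{Re}\left(\mathbf{b}\,e^{-i\omega t}\right),
\]
and put $\Psi=(\mathbf{e},\mathbf{b})$. Its mean energy density is $u=|\Psi|^{2}/(4\mu_{0})$, with integral $U$. The invariant is $\Lambda=\Lambda_{0}+\mathrm{Re}(\Lambda_{2}e^{-2i\omega t})$, where
\begin{equation}
\Lambda_{0}=\frac{|\mathbf{b}|^{2}-|\mathbf{e}|^{2}}{4\mu_{0}},\qquad \Lambda_{2}=\frac{\mathbf{b}\cdot\mathbf{b}+\mathbf{e}\cdot\mathbf{e}}{4\mu_{0}}. \label{L02}
\end{equation}
Both are bounded in modulus by $u$. Equations (\ref{force}) and (\ref{power}) become
\begin{equation}
\mathbf{F}=-\frac{P_{0}}{cU^{2}}\,\overline{\mathbf{n}\,|\widehat{\Lambda}_{2}(2k\mathbf{n})|^{2}},\qquad P_{s}=\frac{P_{0}}{U^{2}}\,\overline{|\widehat{\Lambda}_{2}(2k\mathbf{n})|^{2}}, \label{mono}
\end{equation}
with
\begin{equation}
P_{0}=\frac{2Gd^{2}\omega^{2}U^{2}}{c^{5}}. \label{P0}
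\end{equation}

In a perfectly conducting cavity the ordinary Maxwell equations read $\nabla\times\mathbf{e}=k\mathbf{b}$ and $\nabla\times\mathbf{b}=k\mathbf{e}$, with $\mathbf{e}$ normal to the wall. This problem has real coefficients, so its modes can be chosen real. We call a field with real $\Psi$ a standing wave. For such a field $\Lambda_{2}=u$ and $P_{s}=f^{2}P_{0}$, with the form factor
\[
f^{2}=\overline{|\widehat{u}(2k\mathbf{n})|^{2}}/U^{2}\leq1.
\]

The cavity of \cite{M13} is the region $r_{1}<r<r_{2}$, $\theta<\theta_{0}<\pi/2$ in spherical coordinates. Its TM modes have an axisymmetric, azimuthal magnetic field. We prove in the Appendix that $f>0$ for every one of them.

A driven cavity is not exactly in a standing wave. Consider a periodic field with harmonics $\Psi_{h}$ at frequencies $h\omega$, $h\geq1$. We measure its distance from a standing wave $\Psi_{*}$ by
\begin{equation}
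\epsilon=\frac{\|\Psi_{1}-\Psi_{*}\|+\sum_{h\geq2}h\|\Psi_{h}\|}{\|\Psi_{*}\|}, \label{eps}
\end{equation}
where the norms are those of $L^{2}$ over the cavity.

Let us estimate $\epsilon$ for the conical cavity with walls of skin depth $\delta$, using the ordinary Maxwell equations. Let $\mathbf{b}_{0}$ be a TM mode of the lossless cavity, with wavenumber $k_{0}$, that is non-degenerate among the TM modes. Its quality factor is \cite{jackson}
\[
Q=\frac{2}{\delta}\,\frac{\int b_{0}^{2}\,dV}{\oint b_{0}^{2}\,dS}.
\]
The cavity is driven within a linewidth of resonance, $|k-k_{0}|\leq k_{0}/Q$, so that $\nabla\times\mathbf{b}=k\mathbf{e}+I\mathbf{j}$. Here $I$ is a complex amplitude and $\mathbf{j}$ is a fixed, square-integrable, axisymmetric current profile with no azimuthal component. We assume that it couples to the mode, $\int\mathbf{j}\cdot\nabla\times\mathbf{b}_{0}\,dV\neq0$.

At the wall, with outward normal $\mathbf{N}$, we impose the surface impedance condition
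\[
\mathbf{N}\times\mathbf{e}=-i\zeta\mathbf{b},\qquad \zeta=(1-i)k\delta/2=O(1/Q).
\]
Let $\mathcal{H}$ be the Hilbert space of axisymmetric azimuthal fields that are square integrable together with their curl. Multiplying $\nabla\times\mathbf{e}=k\mathbf{b}$ by $\mathbf{v}\in\mathcal{H}$ and integrating by parts gives
\begin{eqnarray}
\fl\int\left[(\nabla\times\mathbf{b})\cdot(\nabla\times\mathbf{v})-k_{0}^{2}\,\mathbf{b}\cdot\mathbf{v}\right]dV \nonumber\\
=(k^{2}-k_{0}^{2})\int\mathbf{b}\cdot\mathbf{v}\,dV+ik\zeta\oint\mathbf{b}\cdot\mathbf{v}\,dS+I\int\mathbf{j}\cdot\nabla\times\mathbf{v}\,dV. \label{weak}
\end{eqnarray}
The curl of an azimuthal field $b$ has components $-\partial_{r}(rb)/r$ and $\partial_{\theta}(b\sin\theta)/(r\sin\theta)$. Integrating the first along $r$, and the second along $\theta$ near $\theta_{0}$, bounds the $L^{2}$ norm of $b$ on the wall by its norm in $\mathcal{H}$. The first two terms on the right of (\ref{weak}) are therefore $O(1/Q)\|\mathbf{b}\|_{\mathcal{H}}\|\mathbf{v}\|_{\mathcal{H}}$.

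For $\mathbf{v}=\mathbf{b}_{0}$ the left side vanishes, so $|I|=O(1/Q)\|\mathbf{b}\|_{\mathcal{H}}$. Write $\mathbf{b}=A\mathbf{b}_{0}+\mathbf{b}'$ with $\mathbf{b}'$ orthogonal to $\mathbf{b}_{0}$, and make $A$ real by a shift of the time origin. Since $k_{0}^{2}$ is a simple, isolated eigenvalue, the form on the left of (\ref{weak}) has a bounded inverse on the complement of $\mathbf{b}_{0}$. Hence $\|\mathbf{b}'\|_{\mathcal{H}}=O(1/Q)\|\mathbf{b}\|_{\mathcal{H}}$. Finally, $\mathbf{e}=(\nabla\times\mathbf{b}-I\mathbf{j})/k$ differs from $A\nabla\times\mathbf{b}_{0}/k_{0}$ by $O(|A|/Q)$ in $L^{2}$. Taking for $\Psi_{*}$ the lossless mode with amplitude $A$, we conclude that
\begin{equation}
\epsilon=O(1/Q),\qquad Q\to\infty. \label{epsQ}
\end{equation}

\section{Force on the cavity}

We first locate the force of \cite{M13} within (\ref{FP}). By (\ref{wave}) and (\ref{linear}), the static part $\Lambda_{0}$ produces a potential per unit mass
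\[
\chi(\mathbf{x})=-\frac{G\,\alpha\cdot d}{c^{2}}\int\frac{\Lambda_{0}(\mathbf{y})}{|\mathbf{x}-\mathbf{y}|}d^{3}y.
\]
It satisfies $\nabla^{2}\chi=\varkappa(|\mathbf{b}|^{2}-|\mathbf{e}|^{2})$ with $\varkappa=\pi G\varepsilon_{0}\,\alpha\cdot d$. When the terms in $\beta_{mat}$ and $\lambda'$ are omitted from (\ref{ad}), this is the equation solved in \cite{M13}, with the same constant $\varkappa$. The force computed there is $\mathbf{F}_{w}=-\int\rho\nabla\chi\,dV$. Exchanging the two integrations gives
\begin{equation}
\mathbf{F}_{w}=\int\Lambda_{0}\nabla Z_{w}\,dV,\qquad Z_{w}=\frac{\alpha\cdot d}{c^{2}}\,\Phi, \label{Fw}
\end{equation}
where $\Phi$ is the Newtonian potential of the walls. By (\ref{wave}), $Z_{w}$ is precisely the change in $Z$ caused by the scalar field of the walls.

Inside an empty cavity, the Maxwell equations of (\ref{action}) are those of a medium with $\mathbf{D}=\varepsilon_{0}Z\mathbf{E}$ and $\mathbf{H}=Z\mathbf{B}/\mu_{0}$. They imply
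\[
\partial_{t}(\mathbf{D}\times\mathbf{B})-\nabla\cdot\sigma=-\Lambda\nabla Z,
\]
where $\sigma_{ij}=D_{i}E_{j}+H_{i}B_{j}-\frac{1}{2}\delta_{ij}(\mathbf{D}\cdot\mathbf{E}+\mathbf{H}\cdot\mathbf{B})$. At a perfect conductor $\sigma\cdot\mathbf{N}=-Z\Lambda\mathbf{N}$, so $Z\Lambda$ is the radiation pressure. Averaging in time and integrating over the cavity, we find its resultant,
\begin{equation}
\oint\langle Z\Lambda\rangle\,\mathbf{N}\,dS=-\int\langle\Lambda\nabla Z\rangle\,dV. \label{pressure}
\end{equation}
This vanishes only in special cases, such as constant $Z$. The part due to $Z_{w}$ is $-\mathbf{F}_{w}$. {\it The force of \cite{M13} is therefore cancelled exactly by the radiation pressure on the same walls.} Omitting this term amounts to using unequal active and passive charges, which is known to produce a self-force \cite{bondi}.

The numbers of \cite{M13} show how large the omitted effect is. The mode at 2.05 GHz has $Q=3.11\times10^{4}$, so at $P=1$ kW it stores $U=QP/\omega=2.4$ mJ. The quoted force is 1.4 N. Since (\ref{Fw}) gives $|\mathbf{F}_{w}|\leq U\max|\nabla Z_{w}|$, the relative permittivity of the vacuum would need a gradient of about $580\ \mathrm{m}^{-1}$ or more somewhere in the cavity.

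In \cite{M17} the couplings are tuned to avoid such changes in the Maxwell equations. Apart from the small term $\lambda'$, which is neglected there, conditions (13a) and (13b) of that paper state that $\alpha\cdot d=0$ and $d^{2}=0$. Then $\mathbf{F}_{w}$ itself vanishes, and so does (\ref{force}) for every excitation of the cavity. The non-zero force of \cite{M17} arises from treating the motion of matter as geodesic, although the action also couples matter to the scalars through $\beta_{mat}$.

We turn to the radiative thrust. For a standing wave $\Lambda_{2}=u$ is real, so there is none. More generally, superpose real modes with frequencies $\omega_{1}<\omega_{2}<\dots<\omega_{M}$ and arbitrary phases $\xi_{i}=\omega_{i}t+\mathrm{const}$. Then
\begin{eqnarray*}
4\mu_{0}\Lambda&=&\sum_{i,l}(\mathbf{b}_{i}\cdot\mathbf{b}_{l}+\mathbf{e}_{i}\cdot\mathbf{e}_{l})\cos(\xi_{i}+\xi_{l})\\
&&+\sum_{i,l}(\mathbf{b}_{i}\cdot\mathbf{b}_{l}-\mathbf{e}_{i}\cdot\mathbf{e}_{l})\cos(\xi_{i}-\xi_{l}).
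\end{eqnarray*}
Suppose that the numbers $\omega_{i}+\omega_{l}$ ($i\leq l$) and $\omega_{l}-\omega_{i}$ ($i<l$) are all different. Each frequency of $\Lambda$ then comes from a single pair of modes, and its amplitude has constant phase. {\it A standing mode, or a superposition without such coincidences, gives neither thrust nor torque, whatever the shape of the cavity and the distribution of its mass.}

In the rest of this section all $\eta_{a}=1$. Consider a periodic field at distance $\epsilon$ from a standing wave $\Psi_{*}$. Let $U$, $f$ and $P_{0}$ refer to $\Psi_{*}$, and put $\gamma=2\epsilon+\epsilon^{2}$.

The invariant $\Lambda$ is a quadratic form in the field. Two harmonics $\Psi_{h}$ and $\Psi'_{h'}$ contribute to it at the frequencies $(h+h')\omega$ and $|h-h'|\omega$, each time with an amplitude of $L^{1}$ norm at most $\|\Psi_{h}\|\|\Psi'_{h'}\|/(4\mu_{0})$. The two frequencies add up to $2\omega\max(h,h')\leq2\omega hh'$. By (\ref{eps}), the difference $\Delta$ between $\Lambda$ and its value for $\Psi_{*}$ thus satisfies
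\[
\sum_{\Omega>0}\Omega\,\|\Delta_{\Omega}\|_{1}\leq2\omega\gamma U.
\]
Since $|\widehat{\Delta}_{\Omega}|\leq\|\Delta_{\Omega}\|_{1}$, equation (\ref{power}) shows that $\Delta$ alone radiates at most $\gamma^{2}P_{0}$.

Choose all the phases $\vartheta=0$. Only $\Delta$ contributes to $s^{-}$, so $P_{-}\leq\gamma^{2}P_{0}$. The square root of (\ref{power}) is a seminorm, so $\sqrt{P_{+}}\geq(f-\gamma)\sqrt{P_{0}}$. Writing (\ref{main}) as $c|\mathbf{F}|\leq2P_{+}\sqrt{P_{-}/P_{+}}$, we obtain
\begin{equation}
|\mathbf{F}|\leq\frac{2\gamma}{f-\gamma}\,\frac{P_{s}}{c},\qquad \gamma<f. \label{stable}
\end{equation}
The Maxwell equations were not used here, so (\ref{stable}) holds for couplings of any strength.

For the conical cavity, $f$ is positive at $k=k_{0}$ and continuous in $k$, and $\epsilon$ is given by (\ref{epsQ}). {\it For sufficiently large $Q$ the thrust therefore obeys}
\begin{equation}
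|\mathbf{F}|\leq C\,\frac{P_{s}}{cQ}\leq C\,\frac{P}{cQ}, \label{overQ}
\end{equation}
{\it where $C$ depends on the shape, the mode and the feed, but not on the couplings or on the mass of the walls.} For the mode at 2.05 GHz and $P=1$ kW, the scale $P/(cQ)$ is $1.1\times10^{-10}$ N, while $P/c=3.3\times10^{-6}$ N.

It remains to find how much thrust a better design can give. For any field of a single frequency, (\ref{L02}) implies $|\widehat{\Lambda}_{2}|\leq U$. The average over the sphere of the positive part of a component of $\mathbf{n}$ is $1/4$. Hence (\ref{mono}) gives
\begin{equation}
|\mathbf{F}|\leq\frac{P_{0}}{4c}=\frac{Gd^{2}\omega^{2}U^{2}}{2c^{6}}, \label{universal}
\end{equation}
for cavities of any shape, size and number.

The Appendix shows that there are cavities arbitrarily small compared with their resonant wavelength. Place such cavities at points $z_{l}$ of the $z$ axis, and excite each with its own amplitude and phase. As their size tends to zero,
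\[
\widehat{\Lambda}_{2}(2k\mathbf{n})\to\sum_{l}c_{l}\,e^{-2ikz_{l}n_{z}},\qquad \sum_{l}|c_{l}|=U,
\]
uniformly in $\mathbf{n}$, with freely chosen complex numbers $c_{l}$. Take two cavities, at $z=0$ and $z=1/k$, with $c_{l}=U/2$ and $iU/2$. This corresponds to a lag of $\pi/4$ between their fields. Then $|\widehat{\Lambda}_{2}|^{2}=U^{2}(1+\sin2n_{z})/2$, and
\begin{equation}
F_{z}=-\frac{\sin2-2\cos2}{8}\,\frac{P_{0}}{c}\simeq-0.2177\,\frac{P_{0}}{c}. \label{two}
\end{equation}
{\it The supremum of $c|\mathbf{F}|/P_{0}$ over all devices with rigid walls and a single frequency lies between $0.217$ and $0.25$.}

An end-fire array, like those used in \cite{fell} for tensor waves, shows that (\ref{main}) is sharp. Take $z_{l}=l\pi/(4k)$ and $c_{l}=A_{+}i^{l}+A_{-}i^{-l}$ for $|l|\leq L$, with $A_{\pm}$ real. Then
\[
\widehat{\Lambda}_{2}=A_{+}D(x)+A_{-}D(\pi-x),\qquad x=\frac{\pi}{2}(1-n_{z}),
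\]
where $D(x)=\sum_{|l|\leq L}e^{ilx}$. The average over $\mathbf{n}$ is the average over $0\leq x\leq\pi$, and that of $D^{2}$ is $2L+1$. From $|D(x)|\leq\min(2L+1,\pi/x)$, the averages of $xD^{2}$ and of $|D(x)D(\pi-x)|$ are $O(\ln L)$. The real and imaginary parts of $c_{l}$ are $(A_{+}+A_{-})\cos(l\pi/2)$ and $(A_{+}-A_{-})\sin(l\pi/2)$. Thus, as $L\to\infty$ and up to a common factor,
\[
-cF_{z}\to A_{+}^{2}-A_{-}^{2},\qquad P_{\pm}\to\frac{1}{2}(A_{+}\pm A_{-})^{2}.
\]
{\it The equality $c|\mathbf{F}|=2\sqrt{P_{+}P_{-}}$ is approached for every value of the ratio $P_{-}/P_{+}$.}

\section{Discussion}

The theories considered in \cite{M13,M17} do not propel an asymmetric cavity in a standing mode. Scalar thrust requires a phase that varies across the source, and the shape of the cavity does not supply one. A high quality factor brings the field closer to a standing wave, so it lowers the bound on the thrust per unit power. The terms quadratic in the scalar gradients, invoked in those papers in connection with the Earth's magnetic field, do not help. They are absorbed in the definitions of $\varphi_{1}$ and $\varphi_{2}$, and are included in (\ref{force}).

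Even the optimal thrust is very small for allowed couplings. The canonically normalized scalar-photon coupling is $2.9\times10^{-19}\,d\ \mathrm{GeV}^{-1}$. The laboratory limit of $3.2\times10^{-8}\ \mathrm{GeV}^{-1}$ for light scalars \cite{osqar} then gives $d\lesssim1.1\times10^{11}$. With the frequency and stored energy used above, (\ref{universal}) is below $6\times10^{-25}$ N.

Our results concern an isolated device. A nearby mass changes $Z$ and exerts a real force on the cavity through (\ref{pressure}), but it receives the opposite force. Heat radiation and microwave leakage have their usual recoil, which must be added separately. Walls that scatter the scalars can produce a quadrature source. They are covered by (\ref{force}) and (\ref{main}), but not by (\ref{linear}). We have not treated scalar potentials beyond the mass term, or the modified electrodynamics of \cite{MM}.

Two quantitative points remain open. The estimate (\ref{epsQ}), and hence (\ref{overQ}), uses the ordinary Maxwell equations, as \cite{M13} does, and we have not evaluated the constant $C$. For couplings strong enough to distort the mode, (\ref{stable}) still holds, but $\epsilon$ must be obtained separately. We have also not closed the gap between (\ref{universal}) and (\ref{two}).

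\section*{Appendix: Two properties of cavity modes}

We first prove that $f>0$ for every TM mode of the conical cavity. The argument adapts the idea, due to Bl{\aa}sten \cite{blasten}, that a source which does not vanish at an edge must radiate.

The magnetic field of the mode has the form $X(r)Y(\theta)$. The factors are non-zero solutions of linear second-order equations, with $(rX)'=0$ at $r_{2}$ and $Y=\partial_{\theta}\mathcal{P}$, where the Legendre function $\mathcal{P}$ vanishes at $\theta_{0}$ \cite{M13}. Neither $X$ nor $\mathcal{P}$ can vanish together with its derivative, so $X(r_{2})Y(\theta_{0})\neq0$. The energy density $u$, which is continuous up to the wall, thus has a value $u_{0}>0$ on the rim $r=r_{2}$, $\theta=\theta_{0}$.

Put $\ell=r\sin\theta$ and $z=r\cos\theta$, with values $\ell_{0}$ and $z_{0}$ on the rim. For a wave vector of modulus $q>0$ and polar angle $\Theta$,
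\[
\widehat{u}=2\pi\int u\,J_{0}(q\ell\sin\Theta)\,e^{-iqz\cos\Theta}\,\ell\,r\,dr\,d\theta.
\]
This is an entire function of $\Theta$, so it suffices to show that it is non-zero for some complex $\Theta$. Take $\Theta=i\tau$ and let $p=q\sinh\tau\to\infty$. The Bessel function becomes $I_{0}(p\ell)\sim e^{p\ell}/\sqrt{2\pi p\ell}$, and $q\cos\Theta=p+O(1/p)$.

Substitute $r=r_{2}-x/p$ and $\theta=\theta_{0}-y/(pr_{2})$. Since $\ell-iz=-ire^{i\theta}$,
\[
p(\ell-iz)-p(\ell_{0}-iz_{0})\to e^{i\theta_{0}}(ix-y).
\]
Throughout the cavity one has
\[
p(\ell_{0}-\ell)\geq x\sin\theta_{0}+\frac{r_{1}}{r_{2}}\,y\cos\theta_{0},
\]
and $\ell I_{0}(p\ell)\leq\mathrm{const}\,(\ell/p)^{1/2}e^{p\ell}$, so dominated convergence applies. The integral of $\exp[e^{i\theta_{0}}(ix-y)]$ over $x,y>0$ has modulus one. Therefore
\[
|\widehat{u}|\sim(2\pi\ell_{0})^{1/2}\,u_{0}\,p^{-5/2}e^{p\ell_{0}},
\]
which is not zero. This proves that $f>0$.

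For the small cavities of section 5 we use the familiar re-entrant shape. It is the union of the gap $\ell<a$, $0<z<w$ and the ring $a\leq\ell<2a$, $0<z<a$, with $w<a$. Its lowest TM eigenvalue $k^{2}$ is the minimum of $\|\nabla\times\mathbf{b}\|^{2}/\|\mathbf{b}\|^{2}$ over axisymmetric azimuthal fields. The minimum is positive, because a curl-free field of this kind is proportional to $1/\ell$ and is not square integrable at the axis. The trial field $b=\min(\ell/a^{2},1/\ell)$ has $\|\nabla\times\mathbf{b}\|^{2}=4\pi w/a^{2}$ and $\|\mathbf{b}\|^{2}\geq2\pi a\ln2$. Hence
\[
(ka)^{2}\leq\frac{2w}{a\ln2},
\]
which tends to zero with $w/a$. A change of scale then gives any prescribed resonant frequency.

\end{document}
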